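\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dsum}{d_{\mathrm{sum}}}
\newcommand{\dcov}{d_{\mathrm{cov}}}
\newcommand{\SUM}{\textup{\textsc{Sum-$k$-DMC}}}
\newcommand{\COV}{\textup{\textsc{Cov-$k$-DMC}}}

\title{Finding Diverse Minimum s-t Cuts in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
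The problem $k$-\textsc{Diverse Minimum s-t Cuts} of De Berg, L\'opez Mart\'inez and Spieksma (ISAAC'23) asks for $k$ minimum $s$-$t$ cuts of a directed graph that maximize (i) the sum of their pairwise Hamming distances or (ii) the size of their union. For unweighted graphs with $n$ vertices and $m$ edges, they solved both versions in $O(k^5n^5)$ time. Iwamasa et al.\ (2025) improved this to $(km)^{1+o(1)}$ for (i), and to almost-linear time for (ii). We remove the factor $k$: both versions can be solved deterministically in time $m^{1+o(1)}$ plus the size of the output, even with polynomially bounded capacities and edge weights. This is optimal up to the factor $m^{o(1)}$. When $k$ is given in binary, we compute a compact description of an optimal collection in $m^{1+o(1)}\log k$ time, which matches its worst-case length up to the same factor. Alternatively, $nm^{1+o(1)}$ arithmetic operations suffice, however large $k$ is. We also give two limits to further improvement. The weighted version of (i) is as hard as computing the cost of a minimum-cost flow, and (i) becomes NP-hard if the cuts must be distinct.
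\end{abstract}

\section{Introduction}

A directed graph can have exponentially many minimum $s$-$t$ cuts, or \emph{mincuts}, and one of them can be found in almost-linear time \cite{chen,brand}. We ask how much more it costs to find $k$ mincuts that differ as much as possible. This problem is due to De Berg, L\'opez Mart\'inez and Spieksma \cite{source}. We state it for graphs with capacities.

\begin{problem}[$k$-\textsc{Diverse Minimum s-t Cuts}]
The input is a directed graph $G=(V,E)$ with capacities $c\colon E\to\Z_{>0}$, vertices $s,t\in V$, and an integer $k\ge1$. The task is to find a collection $C=(X_1,\dots,X_k)$ of mincuts $X_i\subseteq E$, repetitions allowed, that maximizes a diversity measure $d(C)$.
\end{problem}

Given weights $w\colon E\to\Z_{\ge0}$, we consider the \emph{pairwise-sum} and \emph{coverage} measures
\[
\dsum(C)=\sum_{1\le i<j\le k}w(X_i\triangle X_j)
\qquad\text{and}\qquad
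\dcov(C)=w(X_1\cup\dots\cup X_k).
\]
The resulting problems are called \SUM{} and \COV. An instance is \emph{unweighted} if all capacities and weights equal $1$, as in \cite{source}. In that case, $\lambda$ denotes the size of a mincut. We write $n=|V|$ and $m=|E|$. Unless stated otherwise, capacities and weights are at most $m^{O(1)}$.

\paragraph{Motivation.}
A varied list of optimal cuts lets a user apply criteria that the model leaves out. The main theorem of \cite{source} says that such a list can be computed in polynomial time: both unweighted problems are solvable in $O(k^5n^5)$ time. Iwamasa, Matsuda, Morihira and Sumita \cite{iwamasa} improved the bounds to
\[
(km)^{1+o(1)}\ \text{ for \SUM},\qquad m^{1+o(1)}\log^2k+O(k\lambda)\ \text{ for \COV}.
\]
These are the best bounds we know of; see also the recent survey \cite[Sec.~3.3]{survey}. The first one charges a pass over the whole graph for each cut, although a cut has only $\lambda$ edges. Moreover, the algorithms of \cite{source,iwamasa} assume that all mincuts have the same number of edges, which fails when there are capacities.

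\paragraph{Our results.}
In Section~\ref{sec:main} we remove both the factor $k$ and this assumption. All our algorithms are deterministic.

\begin{theorem}\label{thm:main}
\SUM{} and \COV{} can be solved in $m^{1+o(1)}+O(\Lambda)$ time, where $\Lambda=\sum_i|X_i|$ is the size of the output. For unweighted instances, this is $m^{1+o(1)}+O(k\lambda)$.
\end{theorem}

Up to the factor $m^{o(1)}$, this is the time needed to read the input and write the output. The unweighted coverage case already follows from \cite{iwamasa}. Our proof applies to every measure that is a sum of concave functions of the edge multiplicities. The idea is to keep only $O(\log k)$ breakpoints of each function, at distances $1,2,4,\dots$ from the current solution. Optimizing this coarse objective is a minimum-cost flow problem, and doing so halves the gap to the true optimum.

For large $k$ one should not list the cuts. An optimal collection can be described by a \emph{$k$-potential}, which assigns to each vertex an integer between $0$ and $k$ (Section~\ref{sec:potentials}). In Section~\ref{sec:binary} we compute this description when $k$ is given in binary.

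\begin{theorem}\label{thm:binary}
For every $k\ge2$, an optimal $k$-potential for \SUM{} or \COV{} can be computed
\begin{enumerate}
\item in $m^{1+o(1)}\log k$ time, and
\item with $nm^{1+o(1)}$ arithmetic operations on numbers of polynomial length, independently of $k$ and for arbitrarily large capacities.
\end{enumerate}
\end{theorem}

Part (i) does not assume unit-cost arithmetic on numbers as large as $k$. If $G$ is an unweighted path and $k\ge m^2$, an optimal potential for \SUM{} has $\Omega(m\log k)$ bits. So (i) is within a factor $m^{o(1)}$ of the worst-case output length. Part (ii), in which integer division counts as an operation, extends the strong polynomiality of \cite{source} from unary to binary $k$.

De Berg et al.\ find disjoint mincuts in about the time of one maximum flow when $\lambda$ is small. One may hope for the same here, up to logarithmic factors, whereas our algorithm uses minimum-cost flow. In Section~\ref{sec:hard} we show what such an improvement would entail.

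\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}
\item Consider a bipartite graph with $N$ vertices, $M$ edges and edge values in $\{1,\dots,L\}$. The maximum value of a matching can be read off from the optimum of an unweighted instance of \SUM{} or \COV{} with $k=3L$ and $M+3LN$ edges.
\item Computing the optimal cost of a feasible minimum-cost flow instance with polynomially bounded integer data reduces in linear time to computing an optimal $k$-potential for \SUM{} with polynomially bounded $k$, $c$ and $w$.
\end{enumerate}
\end{theorem}

Finally, we show that repetitions cannot be forbidden in Theorem~\ref{thm:main}, or in the main theorem of \cite{source}, unless P\,=\,NP.

\begin{theorem}\label{thm:distinct}
Maximizing $\dsum$ over collections of $k$ distinct mincuts is NP-hard, even for unweighted instances with $k\le m$.
\end{theorem}

\paragraph{Related Work.}
The lattice approach of \cite{source} was extended to other problems in \cite{lattice}. Maximizing the \emph{smallest} pairwise distance between mincuts is NP-hard for $k=3$ \cite{source}, and fixed-parameter tractable in $k$ and the distance \cite{fpt}.

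The formulation by potentials is due to Iwamasa et al.\ \cite{iwamasa}. Following Ahuja, Hochbaum and Orlin \cite{aho}, they turn it into a minimum-cost flow problem, which for $\dsum$ has $\Theta(k)$ arcs per edge. The algorithm of \cite{aho} itself depends logarithmically on $k$, but its running time has a factor $nm$. Proximity scaling \cite{hs} likewise leaves a polynomial number of breakpoints per edge. Chen et al.\ \cite{chen} minimize convex flow costs to high accuracy in almost-linear time, and V\'egh \cite{vegh} minimizes convex quadratic flow costs with $O(m^4\log m)$ operations. These two results concern real-valued solutions, while we need an exact integer optimum.

Several of our steps have relatives elsewhere. Repeatedly solving coarse piecewise-linear models goes back at least to Meyer \cite{meyer}. Step lengths that are powers of two are common in integer programming \cite{ip}, and our convergence argument resembles iterative refinement \cite{akps}. Section~\ref{sec:binary} combines bit scaling \cite{gabow} with two devices known from Dixon's method for linear systems \cite{dixon}: keeping only a short residual, and rational reconstruction. The counting argument behind Theorem~\ref{thm:distinct} is adapted from Deza, Levin, Meesum and Onn \cite{deza}.

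\section{Preliminaries}

We allow parallel edges. We assume that $t$ is reachable from $s\neq t$ and that no vertex is isolated, so $n\le2m$. Time is measured on a RAM whose word length is logarithmic in the size of the input and output. We write $[k]=\{1,\dots,k\}$. Products, minima and inequalities of vectors are taken coordinatewise.

\subsection{Minimum Cuts}

An \emph{$s$-$t$ cut} is an edge set that meets every $s$-$t$ path, and a mincut is such a set of minimum capacity. Fix a maximum $s$-$t$ flow, and let $F$ be the set of edges with positive flow. Let $A$ consist of the following $O(m)$ arcs:
\begin{itemize}[itemsep=1pt]
\item the edges of $F$;
\item an arc $(v,u)$ for every unsaturated edge $(u,v)$;
\item arcs $(s,v)$ for all $v\ne s$, and $(v,t)$ for all $v\ne t$.
\end{itemize}
A set $S\subseteq V$ is \emph{closed} if $s\in S$, $t\notin S$, and no arc of $A$ enters $S$. The last condition says that no residual arc leaves $S$. Let $\delta^+(S)$ be the set of edges of $G$ that leave $S$.

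\begin{lemma}[Picard and Queyranne \cite{pq}]\label{lem:pq}
The mincuts of $G$ are exactly the sets $\delta^+(S)$ with $S$ closed.
\end{lemma}

The \emph{multiplicity} $\mu_e$ of an edge $e$ in a collection $C$ is the number of cuts of $C$ that contain $e$. Counting edge by edge gives
\begin{equation}\label{eq:measures}
\dsum(C)=\sum_{e\in E}w_e\,\mu_e(k-\mu_e),\qquad \dcov(C)=\sum_{e\in E}w_e\min(1,\mu_e).
\end{equation}
Each summand is concave in $\mu_e$, whether or not the cuts have equal size.

\subsection{Potentials}\label{sec:potentials}

For $p\colon V\to\R$, the \emph{tension} of an arc $a=(u,v)$ is $\nabla p(a)=p(v)-p(u)$.

\begin{definition}
A \emph{$k$-potential} is a map $p\colon V\to\Z$ with $p(s)=0$, $p(t)=k$, and $\nabla p(a)\ge0$ for all $a\in A$.
\end{definition}

The values and tensions of a $k$-potential lie between $0$ and $k$. The $1$-potentials are the indicator functions of the complements of closed sets. One of them is found in linear time by a search from $s$ in the residual graph. The next lemma is essentially from \cite{iwamasa}; Appendix~\ref{app:potential} proves it with capacities.

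\begin{lemma}\label{lem:potential}
Edges outside $F$ lie in no mincut. Moreover:
\begin{enumerate}
\item If $S_1,\dots,S_k$ are closed, then $p(v)=|\{i:v\notin S_i\}|$ is a $k$-potential, and the cuts $\delta^+(S_i)$ satisfy $\mu_e=\nabla p(e)$ for all $e\in F$.
\item If $p$ is a $k$-potential, then the sets $X_i=\{(u,v)\in F:p(u)<i\le p(v)\}$, $i\in[k]$, are mincuts that satisfy $\mu_e=\nabla p(e)$ for all $e\in F$. They can be listed in $O(m+\Lambda)$ time.
\end{enumerate}
\end{lemma}

\subsection{Minimum-Cost Flow}

We use the following result as a black box. It also yields maximum flows and feasible circulations.

\begin{theorem}[Van den Brand et al.\ \cite{brand}]\label{thm:mcf}
In a network with $N$ arcs whose demands, capacities and costs are integers of absolute value at most $U$, where $U\ge2$, an integral minimum-cost flow can be computed deterministically in $N^{1+o(1)}\log^{O(1)}U$ time.
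\end{theorem}

We need it in its standard dual form (cf.\ \cite{aho}), which is derived in Appendix~\ref{app:linear}.

\begin{lemma}\label{lem:linear}
For each arc $a$ of a digraph, let $\psi_a$ be a convex piecewise-linear function on a compact interval. Suppose that all endpoints, breakpoints and slopes are integers of absolute value at most $U$, and let $N$ be the total number of vertices, arcs and pieces. If the problem of minimizing $\sum_a\psi_a(\nabla p(a))$ over real vectors $p$ is feasible, then it has an integral optimal solution. Such a solution can be found by two minimum-cost flow computations with $O(N)$ arcs and data bounded by $(NU)^{O(1)}$.
\end{lemma}

\section{An Almost-Linear Time Algorithm for SUM-k-DMC and COV-k-DMC}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. By \eqref{eq:measures} and Lemma~\ref{lem:potential}, both problems are special cases of the following one.

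\begin{problem}[\textsc{Convex Tension}]
The input is a digraph with $N$ arcs and no isolated vertices, and for each arc $a$ a convex function $\phi_a\colon\{l_a,\dots,u_a\}\to\Z$, given by an evaluation oracle. The task is to minimize $\Phi(p)=\sum_a\phi_a(\nabla p(a))$ over the integer vectors $p$ with $l\le\nabla p\le u$.
\end{problem}

Let $U\ge2$ be a given upper bound on all $|l_a|$, $|u_a|$ and $|\phi_a|$. We first define a coarse model of one function (Section~\ref{sec:model}). We then show that minimizing such models repeatedly reaches an exact optimum (Section~\ref{sec:conv}), and apply this to cuts (Section~\ref{sec:apply}).

\subsection{A Model with Few Breakpoints}\label{sec:model}

Let $\phi$ be convex on $\{l,\dots,u\}$, and let $x$ be a point of this set. The \emph{grid at $x$} consists of $x$ and all points $x\pm2^j$, $j\in\Z_{\ge0}$, that lie in $[l,u]$. The \emph{model of $\phi$ at $x$} is the function $\psi$ that agrees with $\phi$ on the grid and is linear between consecutive grid points. Its domain is the real interval spanned by the grid.

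\begin{lemma}\label{lem:model}
The model $\psi$ is convex and has the following properties.
\begin{enumerate}
\item $\psi(y)\ge\phi(y)$ for every integer $y$ in its domain.
\item For every integer $y\in[l,u]$, the point $(x+y)/2$ lies in the domain of $\psi$, and
\[\psi\Big(\frac{x+y}2\Big)\le\frac{\phi(x)+\phi(y)}2.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Consecutive chords of a convex function have non-decreasing slopes and lie above the function. This gives convexity and (i).

Part (ii) is trivial for $y=x$, so by symmetry let $y>x$. Choose $j$ with $2^j\le y-x<2^{j+1}$. Then $g=x+2^j$ is a grid point, and $x\le(x+y)/2\le g\le y$. Using the convexity of $\psi$ and then that of $\phi$, we get
\[
\psi\Big(\frac{x+y}2\Big)\le\phi(x)+\frac{y-x}2\cdot\frac{\phi(g)-\phi(x)}{g-x}
\le\phi(x)+\frac{y-x}2\cdot\frac{\phi(y)-\phi(x)}{y-x}=\frac{\phi(x)+\phi(y)}2.\qedhere
\]
\end{proof}

\subsection{Proof of Convergence}\label{sec:conv}

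The algorithm starts from a feasible integer vector $p$ and performs $\lfloor\log_2(2NU)\rfloor+1$ rounds. In each round it builds, for every arc $a$, the model $\psi_a$ of $\phi_a$ at $\nabla p(a)$. It then replaces $p$ by an integer vector $p'$ that minimizes $\Psi(q)=\sum_a\psi_a(\nabla q(a))$ over all \emph{real} vectors $q$ for which this sum is defined.

\begin{theorem}\label{thm:tension}
Given a feasible integer vector, \textup{\textsc{Convex Tension}} can be solved exactly by $O(\log(NU))$ minimum-cost flow computations, each with $O(N\log U)$ arcs and data bounded by $(NU)^{O(1)}$. The running time and the number of evaluations are at most $N^{1+o(1)}\log^{O(1)}U$.
\end{theorem}
\begin{proof}
Each model has $O(\log U)$ pieces. Their lengths are powers of two not exceeding $2U$, so multiplying $\Psi$ by $2^{\lceil\log_2(2U)\rceil}$ makes all slopes integral. The current vector $p$ is feasible for $\Psi$. Hence Lemma~\ref{lem:linear} provides $p'$ using two flow computations of the stated size.

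Let $p^*$ be an optimal solution of \textsc{Convex Tension}. Then
\[
\Phi(p')\le\Psi(p')\le\Psi\Big(\frac{p+p^*}2\Big)\le\frac{\Phi(p)+\Phi(p^*)}2 .
\]
The outer inequalities are parts (i) and (ii) of Lemma~\ref{lem:model}. The middle one holds because $p'$ is optimal among real vectors, so the midpoint need not be integral.

Thus every round at least halves the gap $\Phi(p)-\Phi(p^*)$. The gap is a non-negative integer and is initially at most $2NU$, so it is zero at the end. The time bound follows from Theorem~\ref{thm:mcf}.
\end{proof}

\subsection{Finding the Cuts}\label{sec:apply}

\begin{corollary}\label{cor:concave}
For each $e\in E$, let $g_e\colon\{0,\dots,k\}\to\Z$ be a concave function given by an evaluation oracle. Let $U\ge2$ bound $k$, the capacities and all $|g_e|$. A $k$-potential whose collection maximizes $\sum_eg_e(\mu_e)$ over all collections of $k$ mincuts can be computed in $m^{1+o(1)}\log^{O(1)}U$ time.
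\end{corollary}
\begin{proof}
Compute a maximum flow and the set $A$. Put $\phi_e=-g_e$ for $e\in F$, and $\phi_a=0$ on $\{0,\dots,k\}$ for the other arcs of $A$. Add an arc $(s,t)$ with the zero function on the domain $\{k\}$. Up to an additive constant, the feasible vectors are now exactly the $k$-potentials. Apply Theorem~\ref{thm:tension}, starting from $k$ times a $1$-potential. The result is optimal by Lemma~\ref{lem:potential}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:concave} to \eqref{eq:measures}, and list the cuts by Lemma~\ref{lem:potential}(ii). This takes $m^{1+o(1)}\log^{O(1)}(km)+O(\Lambda)$ time. If $k\le m^3$, the first term is $m^{1+o(1)}$. Otherwise it is $O(k)$, and $k\le\Lambda$ because every mincut is nonempty.
\end{proof}

\section{Algorithms for a Large Number of Cuts}\label{sec:binary}

We now prove Theorem~\ref{thm:binary}. For \COV{} there is little to do. Some $m$ mincuts cover every edge that lies in any mincut. So we apply Corollary~\ref{cor:concave} with $\min(k,m)$ cuts, and if $k>m$ we repeat the last cut by raising all potential values equal to $m$ to $k$. For part (ii), here and below, we compute the initial maximum flow with $O(nm\log n)$ operations \cite{gt}. The capacities play no further role.

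The rest of the section concerns \SUM. Corollary~\ref{cor:concave} loses several factors of $\log k$, partly because it computes with long numbers. We avoid this by reading $k$ one bit at a time and using only polynomially bounded numbers for each bit.

Put $w_a=0$ for $a\in A\setminus F$, and let
\[W=1+\sum_{a\in A}w_a,\qquad T=7nW|A|.\]
Both are $m^{O(1)}$. Our task is to minimize $\sum_aw_ax_a(x_a-k)$ over the $k$-potentials $p$, where $x=\nabla p$.

Call $y\in\R^A$ \emph{conserved} if its inflow equals its outflow at every vertex other than $s$ and $t$; negative entries are allowed. For such $y$,
\begin{equation}\label{eq:orth}
\sum_{a\in A}y_a\nabla q(a)=0\qquad\text{whenever }q(s)=q(t)=0.
\end{equation}

\begin{definition}
A vector $z\in\R^A$ is a \emph{certificate} for a $k$-potential with tension $x$ if
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item the vector $w(2x-k)-z$ is conserved, and
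\item $z_a\ge-w_a$ for all $a$, and $z_a\le w_a$ whenever $x_a>0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
A $k$-potential that has a certificate is optimal.
\end{lemma}
\begin{proof}
Let $x+\delta$ be the tension of another $k$-potential. By (C1) and \eqref{eq:orth}, the objective changes by
\[\sum_a\big(w_a\delta_a^2+w_a(2x_a-k)\delta_a\big)=\sum_a\big(w_a\delta_a^2+z_a\delta_a\big).\]
If $\delta_a<0$, then $x_a>0$. So by (C2) each term is at least $w_a(\delta_a^2-|\delta_a|)$, which is non-negative because $\delta_a$ is an integer.
\end{proof}

\subsection{Processing one bit}

The next lemma passes from $k$ cuts to $2k+\beta$ cuts. It does not assume that $x$ is a tension or that (C1) holds. This will allow us to apply it to truncated vectors.

\begin{lemma}\label{lem:step}
Let $x\in\Z_{\ge0}^A$ and $z\in\Z^A$ have entries at most $T$ and satisfy \textup{(C2)}. Suppose that some $1$-potential $p^\circ$ has $\nabla p^\circ\le x$, and let $\beta\in\{0,1\}$. In $m^{1+o(1)}$ time we can find $q\colon V\to\Z$ with $q(s)=0$ and $q(t)=\beta$, and a conserved $h\in\Z^A$, such that
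\begin{equation}\label{eq:update}
x'=2x+\nabla q\qquad\text{and}\qquad z'=2z+w(2\nabla q-\beta)-h
\end{equation}
satisfy $x'\ge0$, condition \textup{(C2)}, $|x'-2x|\le n$ and $|z'-2z|\le T$.
\end{lemma}
\begin{proof}
Put $r_a=2z_a-\beta w_a$ and $\rho_a(\delta)=w_a\delta^2+r_a\delta$. By (C2),
\begin{equation}\label{eq:r}
r_a\ge-3w_a\ \text{ for all }a,\qquad r_a\le2w_a\ \text{ if }x_a>0.
\end{equation}
Consider the problem
\begin{equation}\label{eq:res}
\text{minimize }\sum_a\rho_a(\nabla q(a))\quad\text{subject to}\quad q\in\Z^V,\quad q(t)-q(s)=\beta,\quad\nabla q\ge-2x.
\end{equation}
By \eqref{eq:r}, every integer $\delta\ge-2x_a$ satisfies $\rho_a(\delta)\ge w_a(\delta^2-3|\delta|)\ge-2w_a$. The vector $\beta p^\circ$ is feasible, and its value is at most $3W$ by \eqref{eq:r}. So a minimizer exists, and every minimizer $q$ satisfies
\begin{equation}\label{eq:five}
\rho_a(\nabla q(a))\le5W\qquad\text{for all }a.
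\end{equation}

\emph{Finding $q$.} Take a minimizer with $\max q-\min q$ as small as possible. Suppose that some integer $\theta$ between $\min q$ and $\max q$ is not a value of $q$. Since $\beta\le1$, the values $q(s)$ and $q(t)$ lie on the same side of $\theta$. Lower all values above $\theta$ by one. Every tension that changes had absolute value at least $2$ and moves one step towards $0$. This preserves feasibility, and by \eqref{eq:r} it increases no $\rho_a$. The range of $q$ shrinks, a contradiction.

Hence some minimizer has $|\nabla q|\le n$. After adding this constraint, all numbers in \eqref{eq:res} are $m^{O(1)}$. Starting from $\beta$ times any $1$-potential, Theorem~\ref{thm:tension} finds a minimizer $q$ of \eqref{eq:res} with $|\nabla q|\le n$ in $m^{1+o(1)}$ time. We shift it so that $q(s)=0$, and write $\delta=\nabla q$ and $x'=2x+\delta$.

\emph{Existence of $h$.} Define
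\[
\overline h_a=w_a(2\delta_a+1)+r_a,\qquad
\underline h_a=\begin{cases}w_a(2\delta_a-1)+r_a&\text{if }x'_a>0,\\-\infty&\text{if }x'_a=0.\end{cases}
\]
By \eqref{eq:update}, $z'_a=\overline h_a-w_a-h_a$. So $(x',z')$ satisfies (C2) exactly when $\underline h\le h\le\overline h$. Identify $s$ and $t$, so that conserved vectors become circulations. For every vertex set $Z$ of the resulting digraph,
\[\sum_{a\text{ enters }Z}\overline h_a-\sum_{a\text{ leaves }Z}\underline h_a\ge0.\]
Indeed, if the left side is finite, then raising $q$ by one on $Z$ is feasible in \eqref{eq:res} and changes the objective by exactly this amount. By Hoffman's circulation theorem \cite[Ch.~11]{schrijver}, these inequalities imply that there is an integral circulation with $\underline h\le h\le\overline h$.

\emph{Bounding $h$.} By \eqref{eq:r}, $\overline h_a\ge-(2n+2)W$. If $\underline h_a$ is finite, then $x_a>0$ or $\delta_a\ge1$, and so $r_a\le5W$ by \eqref{eq:r} or \eqref{eq:five}, respectively. Thus $\underline h_a\le(2n+4)W$. As $n\ge2$, the point $h^0_a$ of $[\underline h_a,\overline h_a]$ nearest to $0$ satisfies $|h^0_a|\le4nW$.

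Choose a feasible integral circulation $h$ of minimum $\ell_1$-norm. Decompose it into unit flows around cycles, each traversing its arcs in the direction given by the sign of $h$. Every such cycle contains an arc with $h_a=h_a^0$, since otherwise we could subtract the cycle from $h$. That arc lies on at most $4nW$ cycles. Hence there are at most $4nW|A|$ cycles, and $|h|\le4nW|A|$.

We add this bound to the constraints and compute $h$ by Theorem~\ref{thm:mcf}. Then $|z'-2z|\le(2n+1)W+4nW|A|\le T$.
\end{proof}

\subsection{Processing all bits}

In \eqref{eq:update}, each entry is doubled and then changed by at most $T$. An entry that has reached $T$ therefore never drops below $T$, and we can forget its exact value.

\begin{proof}[Proof of Theorem~\ref{thm:binary}\textup{(i)}]
Let $1,\beta_1,\dots,\beta_L$ be the bits of $k$, most significant first. Put $k_0=1$ and $k_j=2k_{j-1}+\beta_j$. We define $k_j$-potentials $p_j$ with integral certificates $z_j$. The algorithm does not compute them. It maintains only $\min(\nabla p_j,T)$ and $\min(z_j,T)$.

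Let $p_0$ be any $1$-potential. Then $z_0=w(2\nabla p_0-1)$ is a certificate for it. For $j\ge1$, apply Lemma~\ref{lem:step} with
\[x=\min(\nabla p_{j-1},T),\qquad z=\min(z_{j-1},T),\qquad\beta=\beta_j.\]
Its hypotheses hold with $p^\circ=\min(p_{j-1},1)$. Let $q_j,h,x',z'$ be the result, and define
\[p_j=2p_{j-1}+q_j,\qquad z_j=2z_{j-1}+w(2\nabla q_j-\beta_j)-h.\]
Then $p_j(s)=0$ and $p_j(t)=k_j$. Condition (C1) holds because
\[w(2\nabla p_j-k_j)-z_j=2\big(w(2\nabla p_{j-1}-k_{j-1})-z_{j-1}\big)+h.\]

Now compare an entry of $(\nabla p_j,z_j)$ with the same entry of $(x',z')$. If the old entry was at most $T$, the two are equal. Otherwise both are at least $2T-T=T$. Therefore
\[\min(\nabla p_j,T)=\min(x',T)\qquad\text{and}\qquad\min(z_j,T)=\min(z',T),\]
so the algorithm knows the new truncated vectors. Since $T>w_a$ for all $a$, non-negativity and (C2) depend only on these vectors. Both hold for $(x',z')$, so $p_j$ is a $k_j$-potential with certificate $z_j$.

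By Lemma~\ref{lem:cert}, the potential $p_L=2^Lp_0+\sum_{j=1}^L2^{L-j}q_j$ is optimal. We have $|q_j(v)|\le n$, because $A$ contains the arcs $(s,v)$. So the binary expansion of $p_L(v)$ is obtained by one pass over $q_L(v),\dots,q_1(v),p_0(v)$, with carries of absolute value $O(n)$. The total time is $m^{1+o(1)}\log k$.
\end{proof}

\subsection{Removing the dependence on k}

For part (ii), we show that $O(n\log m)$ bits suffice to determine a solution for every $k$. Consider the continuous problem of minimizing $\sum_aw_a\xi_a(\xi_a-1)$ over all $\pi\in\R^V$ with $\pi(s)=0$, $\pi(t)=1$ and $\xi=\nabla\pi\ge0$. Its feasible region is a nonempty polytope. By the Karush--Kuhn--Tucker conditions, there are a feasible $\pi$ and a vector $\zeta\in\R^A$ such that
\begin{equation}\label{eq:kkt}
\zeta\ge0,\qquad\xi\zeta=0,\qquad w(2\xi-1)-\zeta\ \text{ is conserved}.
\end{equation}

\begin{claim}
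The pair $(\pi,\zeta)$ can be chosen rational, with a common denominator at most $Q=(2T)^n$.
\end{claim}
\begin{proof}
For each arc, fix one of the equations $\xi_a=0$ and $\zeta_a=0$ that holds for the given pair. With the remaining conditions, this defines a nonempty polyhedron in $(\pi,\zeta)$ that contains no line. A vertex of it solves a nonsingular integer system. The rows of this system are unit rows $\zeta_a=0$, at most $n$ rows of $\ell_1$-norm at most $2$ that involve only $\pi$, and at most $n$ conservation rows of $\ell_1$-norm at most $4W+|A|\le T$. Cramer's rule and Hadamard's inequality give the claim.
\end{proof}

Fix such a pair, and put $K=4WQ^2$. Note that $\log K=O(n\log m)$.

\begin{lemma}\label{lem:close}
Let $k\ge K$, and let $x$ be the tension of a $k$-potential with an integral certificate $z$.
\begin{enumerate}
\item If $w_a>0$, then $|x_a/k-\xi_a|<1/(2Q^2)$.
\item If $x_a>0$ or $\xi_a>0$, then $\zeta_a=0$ and $z_a\le w_a$.
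\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta=x-k\xi$. By (C1) and \eqref{eq:kkt}, the vector $2w\Delta-z+k\zeta$ is conserved. By \eqref{eq:orth} it is orthogonal to $\Delta$. Write $z=z^0+z^+$, where $z^+=\max(0,z-w)$. Condition (C2) gives $|z^0|\le w$ and $z^+x=0$. As also $\xi\zeta=0$, the orthogonality reads
\[\sum_a\big(2w_a\Delta_a^2-z^0_a\Delta_a\big)+k\sum_a\big(z_a^+\xi_a+\zeta_ax_a\big)=0.\]
Since $\Delta_a^2-|\Delta_a|\ge-1/4$, we obtain
\[\sum_aw_a\Delta_a^2+k\sum_a\big(z_a^+\xi_a+\zeta_ax_a\big)\le W/4 .\]
All terms on the left are non-negative. So $|\Delta_a|\le W$ if $w_a>0$, which gives (i). A nonzero product $z_a^+\xi_a$ or $\zeta_ax_a$ would be at least $1/Q$, and $k/Q>W/4$. Hence these products vanish. Together with $z^+x=\xi\zeta=0$, this gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}\textup{(ii)}]
For at most $2K$ cuts, the algorithm of part (i) takes $nm^{1+o(1)}$ time, and its output has an integral certificate. So assume $k>2K$.

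First solve the problem for $K$ cuts, obtaining a tension $x$. Let $w_a>0$. By Lemma~\ref{lem:close}(i), $\xi_a$ is the unique fraction with denominator at most $Q$ at distance less than $1/(2Q^2)$ from $x_a/K$. It is a convergent of the continued fraction of $x_a/K$, so Euclid's algorithm finds it in $O(\log K)$ operations. We do this for all arcs of positive weight, and compute the least common denominator $D\le Q$ of these fractions. This takes $O(m\log K)$ operations in total.

Next write $k=k'+J$, where $K\le k'<K+D$ and $D$ divides $J$. Solve the problem for $k'$ cuts, obtaining a potential $p'$ with an integral certificate $z'$. Consider
\[p=p'+\lfloor J\pi\rfloor,\qquad z=z'+J\zeta.\]
Rounding down preserves order, so $p$ is a $k$-potential. If $w_a>0$, then $J\xi_a$ is an integer, and thus
\begin{equation}\label{eq:jump}
\nabla p(a)=\nabla p'(a)+J\xi_a .
\end{equation}
Hence (C1) for $(p,z)$ follows from (C1) for $(p',z')$ and \eqref{eq:kkt}. For (C2), note that $z\ge z'\ge-w$. If $\nabla p(a)>0$, then $\nabla p'(a)>0$ or $\xi_a>0$, and Lemma~\ref{lem:close}(ii) gives $z_a=z'_a\le w_a$. So $p$ is optimal by Lemma~\ref{lem:cert}.

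The algorithm does not know $\pi$, but it knows the right side of \eqref{eq:jump} on every arc of positive weight. Any $k$-potential with these tensions has the same value as $p$. Finding one amounts to solving a feasible system of $O(m)$ integer difference constraints, which the Bellman--Ford algorithm does in $O(nm)$ operations.
\end{proof}

\section{Hardness of Further Improvements}\label{sec:hard}

We give three reductions. The first two prove Theorem~\ref{thm:lower}, and the third proves Theorem~\ref{thm:distinct}. Each constructs a network with no edge entering $s$ in which some $s$-$t$ flow saturates all edges. This flow is maximum, and these edges form the set $F$. For $u,v\notin\{s,t\}$, we can impose the constraint $p(u)\le p(v)$ by adding an edge $(v,u)$ that carries no flow. We call it an \emph{order edge}.

\subsection{A reduction from weighted matching}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(i)}]
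Let the bipartite graph have sides $V_1,V_2$ and edge values $\ell_{uv}$, and let $\nu$ be the maximum value of a matching. A \emph{cover} is an integer vector $y\ge0$ with $y_u+y_v\ge\ell_{uv}$ for all edges $uv$. By Egerv\'ary's theorem \cite[Ch.~17]{schrijver}, $\nu$ is the minimum of $\sum_vy_v$ over all covers. A minimum cover satisfies $y\le L$.

Put $k=3L$. For each vertex $v$, create a path $s=v_0,v_1,\dots,v_k=t$. For each edge $uv$ with $u\in V_1$, add an order edge imposing $p(u_{L+\ell_{uv}})\le p(v_L)$.

Given a $k$-potential $p$, let $y_v$ be the number of edges of tension $0$ on the path of $v$. Summing the tensions before and after $v_i$ gives $|p(v_i)-i|\le y_v$. The order edges then give $L+\ell_{uv}-y_u\le L+y_v$, so $y$ is a cover. The tensions on the path of $v$ have average $1$, so on this path $\sum(\mu_e-1)^2\ge\sum|\mu_e-1|=2y_v$. By \eqref{eq:measures},
\[\dcov=Nk-\sum_vy_v\le Nk-\nu,\qquad\dsum=Nk(k-1)-\sum_{e\in F}(\mu_e-1)^2\le Nk(k-1)-2\nu.\]

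Conversely, let $y$ be a minimum cover. For $u\in V_1$, give tension $0$ to the first $y_u$ edges of its path, tension $2$ to the last $y_u$ edges, and tension $1$ to the rest. For $v\in V_2$, do the same with $0$ and $2$ exchanged. For $L\le i\le2L$ we get $p(u_i)=i-y_u$ and $p(v_i)=i+y_v$. So $p$ is a $k$-potential, and it attains both bounds.
\end{proof}

\subsection{A reduction from minimum-cost flow}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(ii)}]
Minimum-cost flow reduces in linear time to the transportation problem \cite[Sec.~9.1]{kv}. There we have a bipartite graph with $N$ vertices, supplies $b_u>0$ for $u\in V_1$, and demands $b_v>0$ for $v\in V_2$. The total amount shipped is fixed. So after negating, shifting and doubling the costs, we may maximize positive even profits $\ell_{uv}$ instead. By duality, the optimum equals the minimum of
\[\operatorname{val}(y)=\sum_{v\in V_2}b_vy_v-\sum_{u\in V_1}b_uy_u\qquad\text{subject to}\quad y_v-y_u\ge\ell_{uv}\ \text{ for all edges }uv.\]
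The shortest-path construction of Appendix~\ref{app:linear} gives an integral minimizer $y^*$ with $|y^*|\le Y:=N\max\ell$. Let $B$ be the sum of all supplies and demands, and put $k=4BY^2$ and $H=Bk^2$.

For each edge $uv$, add two vertices $\alpha,\alpha'$. The network has the following edges, and its capacities form a flow.
\begin{center}
\begin{tabular}{l|ccccc}
edge&$(s,u)$&$(u,\alpha),\ (\alpha,\alpha')$&$(u,\alpha')$&$(\alpha',v)$&$(v,t)$\\\hline
capacity&$2\deg u$&$1$&$1$&$2$&$2\deg v$\\
weight&$b_u$&$2H\ell_{uv}$&$H(k/2-\ell_{uv})$&$0$&$b_v$
\end{tabular}
\end{center}
By \eqref{eq:measures}, maximizing $\dsum$ means minimizing $\sum_ew_e(\nabla p(e)-k/2)^2$. Write $y_u=p(u)-k/4$ for $u\in V_1$ and $y_v=p(v)-3k/4$ for $v\in V_2$. The edges at $s$ and $t$ contribute
\begin{equation}\label{eq:terminal}
\frac{Bk^2}{16}+\frac k2\operatorname{val}(y)+\sum_{v\in V_1\cup V_2}b_vy_v^2 ,
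\end{equation}
and this amount lies between $0$ and $Bk^2/4<H$.

Consider a triangle $u,\alpha,\alpha'$. Let $\ell=\ell_{uv}$, and let $x_1,x_2$ be the tensions of $(u,\alpha)$ and $(\alpha,\alpha')$. The triangle contributes
\[H\big[(k/2-\ell)(x_1+x_2-k/2)^2+2\ell(x_1-k/2)^2+2\ell(x_2-k/2)^2\big].\]
This function is strictly convex, and its gradient vanishes at the integer point $x_1=x_2=k/4+\ell/2$. Every other integer point costs at least $H$ more. At the minimum, the constraint $p(\alpha')\le p(v)$ reads $y_v-y_u\ge\ell$.

Since $Y\le k/4$, the vector $y^*$ extends to a $k$-potential in which every triangle is at its minimum. Hence the same is true of every triangle in an optimal $k$-potential, whose vector $y$ is therefore feasible. Comparing \eqref{eq:terminal} for $y$ and $y^*$ gives $\operatorname{val}(y)\le\operatorname{val}(y^*)+2BY^2/k<\operatorname{val}(y^*)+1$. Both values are integers, so $y$ is a minimizer.
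\end{proof}

\subsection{A reduction for distinct cuts}

We reduce from the NP-complete problem \textsc{3-Partition} \cite{gj}. Its input consists of integers $B$ and $\sigma_1,\dots,\sigma_{3r}$ with $B/4<\sigma_i<B/2$ and $\sum_i\sigma_i=rB$. It asks whether $[3r]$ can be partitioned into sets $I$ with $\sigma(I)=B$. Define
\[\mathcal L=\{I\subseteq[3r]:\sigma(I)<B\},\qquad K=|\mathcal L|+r,\qquad d_i=1+|\{I\in\mathcal L:i\in I\}|.\]
The sets in $\mathcal L$ have at most three elements, so $K=O(r^3)$. Since $\emptyset\in\mathcal L$, we have $0<d_i<K$. The following claim adapts the argument of \cite{deza}.

\begin{claim}\label{cl:degree}
The partition exists if and only if there is a family $\mathcal H$ of $K$ distinct subsets of $[3r]$ in which each $i$ occurs exactly $d_i$ times.
\end{claim}
\begin{proof}
Given a partition, add its $r$ parts to $\mathcal L$. Conversely, any such family satisfies
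\[\sum_{I\in\mathcal H}(\sigma(I)-B)=\sum_id_i\sigma_i-KB=\sum_{I\in\mathcal L}(\sigma(I)-B).\]
The sets with a negative term are exactly those in $\mathcal L$. So $\mathcal L\subseteq\mathcal H$, and all other sets of $\mathcal H$ have $\sigma(I)=B$. Each $i$ lies in exactly one of these other sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
Put $k=3K$. Let $G$ be the edge-disjoint union of the following $s$-$t$ paths:
\begin{enumerate}[label=(\alph*)]
\item one path $s,u_1,\dots,u_{K-1},\alpha,\beta,v_1,\dots,v_{K-1},t$;
\item for each $i\in[3r]$, $d_i$ copies of $s,o_i,\beta,t$ and $K-d_i$ copies of $s,\alpha,o_i,t$;
\item $(3rK+1)k^2$ copies of $s,\alpha,\beta,t$.
\end{enumerate}
This graph has polynomial size, and $k\le m$.\footnote{Parallel edges can be avoided. Give each path private copies of its inner vertices, and join the copies of each vertex by a directed cycle of order edges. A closed set contains all copies of a vertex or none.} Here $\dsum=\lambda k^2-\sum_e\mu_e^2$, so we minimize $\sum_e\mu_e^2$.

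We first show that there is a unique optimal $k$-potential $p^*$. Each of the $3rK+1$ paths in (a) and (b) contributes at most $k^2$. A path in (c) contributes $3K^2$ if $p(\alpha)=K$ and $p(\beta)=2K$, and at least $3K^2+2$ otherwise. So $p^*(\alpha)=K$ and $p^*(\beta)=2K$. The path in (a) then forces $p^*(u_j)=j$ and $p^*(v_j)=2K+j$. If $p(o_i)=2K-\tau$, the paths through $o_i$ contribute a constant plus $2d_i(K-\tau)^2+2(K-d_i)\tau^2$, which is a constant plus $2K(\tau-d_i)^2$. Hence $p^*(o_i)=2K-d_i$.

A set is closed exactly when it meets every path in a nonempty proper prefix. Every vertex lies on a path, so distinct closed sets give distinct mincuts. By Lemma~\ref{lem:potential}, closed sets $S_1,\dots,S_k$ attain the value of $p^*$ exactly when each vertex $v$ is missing from $p^*(v)$ of them.

Suppose that $k$ distinct closed sets attain this value. Then $K$ of them miss $\alpha$, and these contain no $o_i$. Another $K$ contain $\beta$, and these contain every $o_i$. The remaining $K$ have the form
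\[S_I=\{s,u_1,\dots,u_{K-1},\alpha\}\cup\{o_i:i\in I\}.\]
The vertex $o_i$ lies in $k-p^*(o_i)=K+d_i$ sets in total. So the index sets $I$ form a family as in Claim~\ref{cl:degree}.

Conversely, given such a family $\mathcal H$, take the sets $S_I$ for $I\in\mathcal H$, together with
\[\{s,u_1,\dots,u_j\}\quad\text{and}\quad V\setminus\{v_{j+1},\dots,v_{K-1},t\}\qquad\text{for }0\le j<K.\]
These are $k$ distinct closed sets whose potential is $p^*$. Thus the value of $p^*$ is attained by distinct mincuts if and only if the \textsc{3-Partition} instance has a solution.
\end{proof}

\section{Concluding remarks}

For the pairwise-sum and coverage measures, $k$ maximally diverse mincuts can be found in time almost linear in the size of the input and the output. Theorem~\ref{thm:tension} also solves the minimum $k$-potential problem to which Iwamasa et al.\ \cite{iwamasa} reduce their other applications. For instance, their reduction now gives $k$ stable matchings of maximum pairwise-sum diversity, with $n$ agents on each side, in $n^{2+o(1)}+O(kn)$ time instead of $(kn^2)^{1+o(1)}$.

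The factor $m^{o(1)}$ comes from minimum-cost flow, apart from logarithmic factors. For weighted \SUM, Theorem~\ref{thm:lower}(ii) shows that a near-linear algorithm for the optimal potential would compute the cost of a minimum-cost flow in near-linear time. For unweighted instances we have only the weaker Theorem~\ref{thm:lower}(i), and we do not know whether polylogarithmically many maximum flows on graphs with $O(m)$ edges suffice. It also remains open whether the version with distinct cuts is fixed-parameter tractable in $k$.

\appendix
\section{Proofs of Section 2}

\subsection{Proof of Lemma~\ref{lem:potential}}\label{app:potential}

An edge $(u,v)\notin F$ is unsaturated, so $(v,u)\in A$. Such an edge therefore leaves no closed set, and by Lemma~\ref{lem:pq} it lies in no mincut.

Let $S$ be closed, and let $\chi$ be the indicator function of $V\setminus S$. No arc of $A$ enters $S$. So for $a\in A$, the tension $\nabla\chi(a)$ is $1$ if $a$ leaves $S$ and $0$ otherwise. Summing over $S_1,\dots,S_k$ gives (i).

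For (ii), the sets $S_i=\{v:p(v)<i\}$, $i\in[k]$, are closed, and $\delta^+(S_i)=X_i$. An edge $(u,v)\in F$ belongs to the $p(v)-p(u)$ cuts with $p(u)<i\le p(v)$. Appending each edge to these cuts takes $O(m+\Lambda)$ time. \qed

\subsection{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

On its domain, $\psi_a(x)$ is an affine function plus one term $\kappa\max(0,x-\theta)$ for each breakpoint $\theta$, where $\kappa$ is a non-negative integer. Let $a=(u,v)$. For each such term, add a vertex $o$ with the constraints
\[p(u)-p(o)\le0,\qquad p(v)-p(o)\le\theta,\]
and replace the term by $\kappa(p(o)-p(u))$. Minimizing over $p(o)$ recovers the original term. The domain of $\psi_a$ gives two more difference constraints. So the problem is equivalent to a feasible and bounded linear program
\[\max\{b^{\mathsf T}p:\nabla p(a)\le\gamma_a\text{ for all }a\in A'\},\]
where $b$ and $\gamma$ are integral and $|A'|=O(N)$.

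The dual program asks for a flow $f\ge0$ on $A'$ with net inflow $b_v$ at each vertex $v$ and minimum cost $\gamma^{\mathsf T}f$. It has an optimal solution without flow cycles. Imposing the capacity $\|b\|_1$ on all arcs therefore does not change the optimum, and one flow computation finds an optimal solution $f$ of the uncapacitated problem.

Form the residual graph, which has each arc $a\in A'$ with length $\gamma_a$, and its reverse with length $-\gamma_a$ if $f_a>0$. Since $f$ is optimal, there is no negative cycle. Add a root with an arc of length $0$ to every vertex, and let $p(v)$ be the distance from the root to $v$. Then $p$ is integral and $\nabla p(a)\le\gamma_a$, with equality if $f_a>0$. By complementary slackness, $p$ is optimal.

To compute the distances, use a second flow computation, with capacities equal to the number of vertices, to send one unit from the root to every vertex at minimum total length. An optimal flow uses only arcs whose length equals their tension under $p$, and its support contains a path from the root to every vertex. A search of the support then yields $p$. \qed

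\end{document}
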